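\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Tao--Vu theorem on sum-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite set in an abelian group, and suppose that among any $k+1$ distinct elements of $A$ there are two whose sum lies in $A$. Tao and Vu proved that all but boundedly many elements of $A$ lie in a union of at most $k$ finite subgroups, in each of which $A$ is dense, and that no exceptional elements are needed if $k$ subgroups are used. We give a short finitary proof of this theorem, which uses neither Freiman's theorem nor nonstandard analysis. The original argument gave no bound on the constants. Ours bounds them by a tower of exponentials of height polynomial in $k$.
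\end{abstract}

\section{Introduction}

Let $A$ be a finite subset of an abelian group $G=(G,+)$. A set $B\subseteq A$ is \emph{sum-avoiding in $A$} if $b+b'\notin A$ whenever $b,b'$ are distinct elements of $B$. We write $\phi(A)$ for the largest size of such a set.

The study of $\phi$ began with Erd\H{o}s and Moser \cite{erdos}. For sets of integers, $\phi(A)$ grows with $|A|$. A logarithmic lower bound appears in \cite{choi}, and the first superlogarithmic one is due to Sudakov, Szemer\'edi and Vu \cite{ssv}. Sanders \cite{sanders} later obtained $(\log|A|)^{1+c}$ for an absolute $c>0$; see also Beker \cite{beker}. Ruzsa \cite{ruzsa-avoid} constructed sets of integers with $\phi(A)\le\exp(O(\sqrt{\log|A|}))$.

In a general group there is no such growth, since a union of $k$ finite subgroups has $\phi\le k$. Tao and Vu \cite[Theorem 1.2]{tv} showed that subgroups account for every large set with bounded $\phi$. The purpose of this paper is to give a simpler proof of their result.

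\begin{theorem}[Tao--Vu]\label{main}
For each integer $k\ge1$ there is a constant $C(k)$ with the following property. If $A$ is a finite subset of an abelian group $G$ and $\phi(A)\le k$, then $G$ has finite subgroups $H_1,\dots,H_m$, where $0\le m\le k$, such that
$$|A\setminus(H_1\cup\dots\cup H_m)|\le C(k)$$
and
$$|A\cap H_i|\ge |H_i|/C(k)\qquad(1\le i\le m).$$
Moreover, $A\subseteq H_1\cup\dots\cup H_m$ if $m=k$.
\end{theorem}

Our proof also shows that $C(k)$ can be taken to be a tower of twos of height $(2k)^{O(1)}$.

The only earlier proof that we know is that of \cite{tv}, which removes subgroups from $A$ one at a time. Each subgroup is found by applying the Balog--Szemer\'edi theorem and the Green--Ruzsa form of Freiman's theorem \cite{gr}, and then eliminating the progression from the resulting coset progression. After each removal the subgroups must be enlarged until all their cosets are transverse to what is left of $A$. This takes a further nested induction over the intersections of the subgroups \cite[Proposition 3.4]{tv}. The parameters are managed by nonstandard analysis, and no bound on $C(k)$ results.

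We avoid these difficulties by covering all of $A$ before looking for any subgroup. The covering sets are arbitrary translates of approximate groups $V$, and they may overlap in any way. This freedom is useful because of a closure property: if $T$ has a bounded cover of this kind, then so does the set of $x$ for which $x+X$ has a fixed proportion of its elements in $T$. This holds for every non-empty finite $X$, however small, so parts of $A$ of very different sizes cause no trouble. A greedy argument then covers $A$ in at most $k$ rounds.

Once the cover is available, we repeatedly add elements of $A$ to one another while staying in $A$. The sums must eventually return to a part of the cover that they have already visited. It follows that all but boundedly many $a\in A$ are ``slow'' for one of the sets $V$: a bounded multiple $qa$ is a sum of only $q/8$ elements of $V$. This one fact shows both that the approximate groups generate subgroups of comparable size and that the translates can be absorbed into slightly larger subgroups.

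Several ingredients come from earlier work. Tur\'an's theorem was combined with the Balog--Szemer\'edi--Gowers theorem for this problem in \cite{ssv}, and the fact that the energy bound passes to dense subsets is exploited in \cite{sanders}. Building a sum-avoiding set from sets of rapidly increasing size is familiar from the integer case. Repeated doubling appears in \cite[Lemma 2.7]{tv} and in \cite{sanders}. The random selection that gives $m\le k$ is that of \cite[Section 2]{tv}. Finally, Lemma \ref{cover} adapts Ruzsa's covering lemma and his treatment of groups of bounded exponent \cite{ruzsa-analog}, with slowness in place of torsion.

In Section \ref{form} we deduce Theorem \ref{main} from two propositions, corresponding to the two stages above. They are proved in Section \ref{arg}.

\section{Covering formulation}\label{form}

For $X\subseteq G$ we write $nX$ for the $n$-fold sumset $X+\dots+X$, and $\langle X\rangle$ for the subgroup generated by $X$. All constants in $O(\cdot)$ notation are absolute. We use four standard theorems and nothing else.

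\begin{itemize}
\item \emph{Tur\'an's theorem} (see \cite[Chapter 6]{book}). A graph on $n$ vertices with no independent set of size $k+1$ has average degree at least $n/k-1$.
\item \emph{Ramsey's theorem} (see \cite{grs}). If the pairs from a set of size at least $r^{rn}$ are coloured with $r\ge2$ colours, then some $n$-element subset has all its pairs of the same colour.
\item \emph{The Pl\"unnecke--Ruzsa inequality} (see \cite{petridis}). If $B\subseteq G$ is finite and $|B-B|\le K|B|$, then $|rB-sB|\le K^{r+s}|B|$ for all $r,s\ge1$.
\item \emph{The Balog--Szemer\'edi--Gowers theorem} (\cite{bs,gowers}; see \cite{rs} for a short proof). There is an absolute integer $c\ge1$ such that the following holds for all $L\ge2$. If a finite non-empty set $Y\subseteq G$ contains at least $|Y|^3/L$ solutions of $y_1+y_2=y_3+y_4$, then some $B\subseteq Y$ satisfies $|B|\ge L^{-c}|Y|$ and $|B-B|\le L^c|B|$.
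\end{itemize}

From now on we fix a non-empty finite set $A\subseteq G$ with $\phi(A)\le k$, and put
$$K:=(4k)^{4c+1},\qquad D:=2K^5.$$
Join two distinct elements of $A$ when their sum lies in $A$. Applying Tur\'an's theorem to an induced subgraph gives
\begin{equation}\label{turan}
\sum_{y\in Y}|(y+Y)\cap A|\ge\frac{|Y|^2}{2k}\qquad\text{whenever } Y\subseteq A \text{ and } |Y|\ge 2k.
\end{equation}

\begin{definition}[Blocks, tiles and slow elements]
A \emph{block} is a non-empty set $B\subseteq A$ with $|B-B|\le K|B|$. Its set of popular differences is
$$V(B):=\{x\in G:\ |B\cap(x+B)|\ge |B|/D\}.$$
Thus $V=V(B)$ is symmetric, contains $0$, and lies in $B-B$. A translate of $V$ is called a \emph{tile of shape $V$}. If $q$ is a positive multiple of $8$, an element $x\in G$ is \emph{$q$-slow for $V$} if $qx\in(q/8)V$.
\end{definition}

For instance, if $B$ is a coset of a subgroup $H$, then $V(B)=H$, and $x$ is $q$-slow exactly when $qx\in H$. In particular, every single point is a tile of shape $\{0\}$.

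\begin{lemma}[Covering properties]\label{cover}
Let $B$ be a block, and let $V:=V(B)$.
\begin{itemize}
\item[(i)] Every $S\subseteq 2B-2B$ has a subset $E$ with $|E|\le D$ and $S\subseteq E+V$. In particular, $B$ is covered by $D$ translates of $V$, and $nV$ is covered by $D^{n-1}$ translates of $V$.
\item[(ii)] For every finite non-empty $X\subseteq G$ and every $\delta>0$, the set $\{x\in G: |(x+X)\cap V|\ge\delta|X|\}$ is covered by at most $D/\delta$ translates of $V$.
\item[(iii)] If fewer than $|B|/(2D)$ elements of $B$ fail to be $q$-slow for $V$, then $|\langle V\rangle|\le D^{4qD}K|B|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $E\subseteq S$ maximal such that no two distinct elements of $E$ differ by an element of $V$. Then $S\subseteq E+V$. Any two of the sets $e+B$, $e\in E$, share fewer than $|B|/D$ points. If there were $D$ of them, their union would have size at least
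$$D|B|-\binom D2\frac{|B|}{D}>K^5|B|.$$
But this union lies in $3B-2B$, contradicting the Pl\"unnecke--Ruzsa inequality. For the last two claims take $S=B-b$ with $b\in B$, and $S=2V$. In the latter case induction gives
\begin{equation}\label{iterate}
nV\subseteq V+(n-1)E,\qquad\text{where } E\subseteq 2V,\ |E|\le D.
\end{equation}

(ii) Call the set in question $P$. For $x\in P$, the set $V-x$ contains at least $\delta|X|$ points of $X$. Take $P'\subseteq P$ maximal such that the sets $V-x$, $x\in P'$, are disjoint. Then $|P'|\le1/\delta$ and $P\subseteq P'+2V$. Now apply (i).

(iii) Each $v\in V$ has at least $|B|/D$ representations $v=b-b'$ with $b,b'\in B$, and each element of $B$ occurs in at most two of them. So there is a representation with $b$ and $b'$ both slow, and $qv\in(q/4)V$. With $E$ as in \eqref{iterate}, it follows that $qe\in(q/2)V$ for all $e\in E$.

Given $x\in\langle V\rangle$, let $n\ge1$ be least with $x\in nV$. By \eqref{iterate}, $x=v+\sum_{e\in E}n_ee$ with $v\in V$, $n_e\ge0$ and $\sum_e n_e=n-1$. Dividing $n_e$ by $q$ with remainder, we see that $n_ee$ is a sum of at most $n_e/2+2q$ elements of $V$. By minimality,
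$$n\le 1+\frac{n-1}{2}+2qD,$$
so $n\le4qD+1$. Hence $\langle V\rangle=(4qD+1)V$, and the claim follows from (i) and $|V|\le K|B|$.
\end{proof}

The two stages of the argument can now be stated.

\begin{proposition}[Covering by tiles]\label{tiles}
The set $A$ is covered by at most $\exp\exp(O(k))$ tiles, having at most $kK+1$ different shapes.
\end{proposition}

\begin{proposition}[Almost all elements are slow]\label{slow}
Suppose that $A$ is covered by at most $M$ tiles, with shapes among $V_1,\dots,V_m$, where $m\le M$. Then there are a set $R\subseteq A$ and a positive multiple $q$ of $8$ such that $A=R\cup A_1\cup\dots\cup A_m$, where
$$A_j:=\{a\in A\cap(R+2V_j):\ a\text{ is $q$-slow for }V_j\}.$$
Both $|R|$ and $q$ are bounded by an integer $Q=Q(k,M)\le\exp\exp((2kM)^{O(1)})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{tiles} and \ref{slow}]
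Proposition \ref{tiles} gives blocks $B_1,\dots,B_m$ and a cover of $A$ by at most $M$ tiles of shapes $V_i:=V(B_i)$. Here $m\le kK+1$, and we may take $M\ge kK+1$ to be an integer depending only on $k$. Define
$$\eta=\eta(M):=\frac{1}{4D^2M^3Q(k,M)}.$$

We first discard redundant shapes. Suppose that $|(z+B_i)\cap V_j|\ge\eta|B_i|$ for some $i\ne j$ and $z\in G$. The set $X:=z+B_i+V_i$ has size at most $|2B_i-B_i|\le D|B_i|$, and $v+X\supseteq z+B_i$ for all $v\in V_i$. By Lemma \ref{cover}(ii) with $\delta=\eta/D$, the set $V_i$ is covered by $D^2/\eta$ translates of $V_j$. We may therefore delete $B_i$ from the list, replace $M$ by $MD^2/\eta$, and update $\eta$ accordingly. After at most $kK$ deletions we have
\begin{equation}\label{transverse}
|(z+B_i)\cap V_j|<\eta|B_i|\qquad\text{for all } i\ne j \text{ and } z\in G,
\end{equation}
with $M$ still bounded in terms of $k$.

If $m\ge2$, then taking $z\in-B_i$ in \eqref{transverse} shows that $\eta|B_i|>1$ for all $i$. If $m=1$ and $\eta|B_1|\le1$, then $|A|\le MK/\eta$, and the theorem holds with no subgroups. So we may assume that $\eta|B_i|>1$ for all $i$.

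Apply Proposition \ref{slow}, and put $S_i:=R\cup\bigcup_{j\ne i}A_j$. Each $A_j$ is covered by $DQ$ translates of $V_j$, so \eqref{transverse} gives
\begin{equation}\label{sparse}
|(z+B_i)\cap S_i|\le Q+(m-1)DQ\eta|B_i|\le\frac{|B_i|}{4DM^2}\qquad\text{for all } z\in G.
\end{equation}
Taking $z=0$, we find that fewer than $|B_i|/(2D)$ elements of $B_i$ lie outside $A_i$. Thus Lemma \ref{cover}(iii) applies to $B_i$. Let
$$H_i:=\langle A_i\cup V_i\rangle.$$
The image of $A_i$ in $G/\langle V_i\rangle$ has at most $|R|$ elements, each of order dividing $q$. Since $|A\cap H_i|\ge|B_i|/2$, we obtain
$$|H_i|\le q^{|R|}\,|\langle V_i\rangle|\le 2Q^QD^{4QD}K\,|A\cap H_i|.$$
Also $A\setminus(H_1\cup\dots\cup H_m)$ lies in $R$, so it has at most $Q$ elements.

We now count the subgroups. If the $H_i$ do not cover $A$, fix $b_0\in A$ outside all of them; otherwise omit the index $0$ in what follows. Choose $b_i\in B_i$ uniformly and independently for $1\le i\le m$, and consider the events
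$$b_i\in S_i,\qquad b_i+b_j\in S_i,\qquad b_i=b_j\qquad(1\le i\le m,\ 0\le j\le m,\ j\ne i).$$
There are at most $3m^2$ of them. Conditioning on $b_j$, and using \eqref{sparse} or $|B_i|>1/\eta$, we see that each has probability at most $1/(4M^2)$. So we can fix a choice for which none occurs.

The chosen elements are then distinct, and $b_i\in A_i\subseteq H_i$ for $i\ge1$. For $1\le i<j\le m$, the sum $b_i+b_j$ lies outside $S_i\cup S_j=A$. The sum $b_i+b_0$ lies outside $S_i\cup H_i$, which contains $A$. Hence the chosen elements form a sum-avoiding set in $A$. This proves that $m\le k$, and that $m+1\le k$ unless the $H_i$ cover $A$.

Finally, each of the at most $kK$ deletions replaces $M$ by a number no larger than $\exp\exp((2kM)^{O(1)})$. All the constants above are therefore bounded by a tower of twos of height $O(kK)=(2k)^{O(1)}$.
\end{proof}

\section{Main argument}\label{arg}

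We turn to the two propositions, whose proofs are independent of each other.

\begin{proof}[Proof of Proposition \ref{tiles}]
Define a decreasing sequence of sets by $X_0:=A$ and
$$X_{t+1}:=\Big\{x\in X_t:\ |(x+X_t)\cap A|<\frac{|X_t|}{2k}\Big\}.$$
We claim that $|X_k|<8k^2$. If not, choose $x_k,x_{k-1},\dots,x_0$ in this order, with $x_t\in X_t$, so that $x_t\ne x_s$ and $x_s+x_t\notin A$ for all $s>t$. This is possible: each such $x_s$ lies in $X_{t+1}$, so at most $k+|X_t|/2<|X_t|$ values of $x_t$ are excluded. The result is a sum-avoiding set of size $k+1$, a contradiction.

Let $\tau\le k$ be the first index with $|X_\tau|<8k^2$. We show that if $t<\tau$ and $A\setminus X_t$ is covered by at most $M$ tiles, where $M\ge1$, then $A\setminus X_{t+1}$ is covered by $(2kM)^{O(1)}$ tiles, using at most $K$ new shapes. This suffices, since $A\setminus X_0$ is empty and $X_\tau$ is covered by fewer than $8k^2$ tiles of shape $\{0\}$.

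Write $X:=X_t$. For $T\subseteq G$ and $\delta>0$ put
$$P_\delta(T):=\{x\in G:\ |(x+X)\cap T|\ge\delta|X|\}.$$
Applying Lemma \ref{cover}(ii) to each tile of a cover, with threshold $\delta/n$, gives
\begin{equation}\label{closure}
\text{if $n$ tiles cover $T$, then at most $Dn^2/\delta$ tiles of the same shapes cover $P_\delta(T)$.}
\end{equation}

Set $\delta:=1/(16k^2)$. From $X\setminus P_\delta(A\setminus X)$, remove disjoint blocks of size at least $|X|/K$ for as long as possible, and let $Y$ be what remains. At most $K$ blocks are removed. By \eqref{closure} and Lemma \ref{cover}(i), the set $A\setminus Y$ is covered by at most $M+DM^2/\delta+KD$ tiles, using at most $K$ new shapes.

Suppose that $|Y|\ge|X|/(4k)$, so that $|Y|\ge2k$. Each $y\in Y$ lies outside $P_\delta(A\setminus X)$, so \eqref{turan} gives
$$\sum_{y\in Y}|(y+Y)\cap X|\ge\frac{|Y|^2}{2k}-\delta|X||Y|\ge\delta|X||Y|.$$
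By the Cauchy--Schwarz inequality, the number of solutions of $y_1+y_2=y_3+y_4$ in $Y$ is at least $\delta^2|X||Y|^2\ge|Y|^3/(4k)^4$. By the Balog--Szemer\'edi--Gowers theorem, $Y$ then contains a block of size at least $(4k)^{-4c}|Y|\ge|X|/K$. This contradicts the choice of $Y$.

Thus $|Y|<|X|/(4k)$. Every $x\in X\setminus X_{t+1}$ satisfies $|(x+X)\cap A|\ge|X|/(2k)$, and hence lies in $P_{1/(4k)}(A\setminus Y)$. One more application of \eqref{closure} gives the required cover of $A\setminus X_{t+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
The sets
$$W_j:=\{x\in 2V_j:\ 64x\in 2V_j\}$$
are symmetric and contain $0$. By Lemma \ref{cover}(i), $64V_j$ is covered by $D^{63}$ translates of $V_j$. Sort the points $z+v$ of each tile $z+V_j$ according to the first of these translates that contains $64v$. In this way we partition $A$ into at most $N:=D^{63}M$ \emph{cells}, such that each cell $Z$ satisfies $Z-Z\subseteq W_j$ for some $j$.

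Let $q:=64\cdot(2^N)!$. Call two distinct elements of $A$ \emph{linked} if, for some $j$, their difference lies in $2V_j$ and both are $q$-slow for $V_j$. Let $R$ be a maximal subset of $A$ containing no linked pair. Every element of $A\setminus R$ is linked to an element of $R$, so $A=R\cup A_1\cup\dots\cup A_m$. We only have to bound $|R|$.

Colour each pair $\{a,a'\}\subseteq R$ with the set $\{j: a-a'\in W_j\}$. There are at most $2^M$ colours. By Ramsey's theorem, either $|R|\le\exp\exp((2kM)^{O(1)})$, as required, or there is a monochromatic set $Y\subseteq R$ of size $(2kN)^{N+1}$. Suppose the latter.

We construct sets $Y_0,\dots,Y_N$, each inside a cell, with $|Y_n|\ge2k(2kN)^{N-n}$. Let $Y_0$ be the largest intersection of $Y$ with a cell. Given $Y_n$, use \eqref{turan} to find $y\in Y_n$ with $|(y+Y_n)\cap A|\ge|Y_n|/(2k)$, and let $Y_{n+1}$ be the largest intersection of $y+Y_n$ with a cell. By induction, $Y_n$ is contained both in a translate of $Y$ and in the sumset $2^nY$.

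Two of these sets, say $Y_r$ and $Y_s$ with $r<s$, lie in the same cell $Z$. Choose $j$ with $Z-Z\subseteq W_j$. Since $Y_r$ has at least two elements and lies in a translate of $Y$, some two distinct elements of $Y$ differ by an element of $W_j$. As $Y$ is monochromatic, it follows that $Y-Y\subseteq W_j$.

Fix $u\in Y_r$ and $v\in Y_s$, and put $d:=2^s-2^r$. For every $a\in Y$ we have
$$da=(2^sa-v)+(v-u)+(u-2^ra)\in(2^s+1+2^r)W_j\subseteq(4d)W_j.$$
Multiplying by $64$ gives $64da\in(8d)V_j$. Since $64d$ divides $q$, we conclude that $qa\in(q/8)V_j$. So every element of $Y$ is $q$-slow for $V_j$, and any two elements of $Y$ are linked. This contradicts the choice of $R$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The construction of \cite[Proposition 1.4]{tv} shows that $C(k)$ must grow at least exponentially. For $k\ge2$ and a finite abelian group $H$, take
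$$A=\{1,2,4,\dots,2^{k-1}\}\times H\subseteq\big(\mathbb Z/(2^k-1)\mathbb Z\big)\times H.$$
Two elements of $A$ with the same first coordinate have their sum in $A$, so $\phi(A)\le k$. If $|H|>C(k)$, one of the subgroups in Theorem \ref{main} meets $\{1\}\times H$, and hence projects onto the first factor. The density of $A$ in that subgroup is $k/(2^k-1)$, so $C(k)\ge(2^k-1)/k$. We do not know the true order of growth of $C(k)$.
\end{remark}

\end{document}
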